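# A short analysis of subspace clustering with outliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper revisits the theorem of Soltanolkotabi and Candès that sparse subspace clustering separates random points on subspaces of moderate affinity, even when the subspaces intersect. We give a short, self-contained proof with the same condition and the same probability of success. Beyond basic linear programming, it needs only union bounds and two applications of Jensen's inequality. The guarantees for deterministic and fully random data follow in a few lines. We also reprove the guarantee for outlier detection, with a smaller probability of failure. There, a one-variable inequality replaces all of the geometric functional analysis in the original argument.

## 1. Introduction

### 1.1. Motivation

Data drawn from several classes are often modeled by several low-dimensional subspaces, one per class. Sparse subspace clustering (SSC), due to Elhamifar and Vidal [7], looks for the classes by writing each observation as a combination of the others with least $\ell_1$ norm. Soltanolkotabi and Candès [11] showed that this works for intersecting subspaces, for subspaces of nearly linear dimension, and among very many outliers. Their proofs import substantial results on random polytopes, concentration of measure and convex bodies. Our purpose is to obtain the same guarantees from first principles.

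### 1.2. Problem formulation

We observe unit vectors $x_1,\dots,x_N\in\mathbb R^n$ with an unknown partition $\mathcal X=\mathcal X_0\cup\mathcal X_1\cup\dots\cup\mathcal X_L$. For $\ell\ge1$, the cluster $\mathcal X_\ell$ has $N_\ell$ points and lies in a subspace $S_\ell$ of dimension $d_\ell$. The $N_0$ points of $\mathcal X_0$ are outliers, and $N_0=0$ unless we say otherwise. Throughout, $\|\cdot\|$ is the Euclidean norm and $g$ is a standard normal variable with density $\phi$.

### 1.3. Methods and contributions

For each $i$, SSC solves

$$\min_z\ \|z\|_1\qquad\text{subject to}\qquad \sum_{j\ne i}z_jx_j=x_i. \tag{1.1}$$

**Definition 1.1.** The *subspace detection property* holds at $x_i$ if every solution of (1.1) is supported on the cluster of $x_i$. It holds for the data set if it holds at every point.

We prove the main theorem of [11], Theorem 2.8 there, together with its companions, Theorems 1.2, 2.5 and 2.9. There are two simplifications.

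* *Clustering.* The proof needs a lower bound on one spherical tail and an upper bound on another. Jensen's inequality reduces both to Gaussian computations, through a concave function in the first case and a convex one in the second.
* *Outliers.* Instead of estimating the mean of the optimal value and then proving concentration, we bound one integral by adding the data points one at a time.

### 1.4. Models and typical results

In the *deterministic model*, the subspaces and points are fixed. In the *semi-random model*, the subspaces are fixed and the points are independent, each uniform on the unit sphere of its subspace. In the *fully random model*, the subspaces are themselves independent and uniformly distributed.

In the random models we write $N_\ell=\rho_\ell d_\ell+1$. As in [11], we take $1<\rho_\ell\le e^{d_\ell/2}$; larger densities are covered in Section 5.5.

The theorems of [11] involve an unspecified constant $c(\rho)$ that is positive for every $\rho>1$ and equals $1/\sqrt8$ for all $\rho$ above a numerical value $\rho_0$. We let $c(\rho)$ be the largest $c\in(0,1/\sqrt8]$ such that

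$$e\rho\,\bigl(1-\rho^{-c^2}\bigr)^{(\rho-1)/2}\le e^{-\sqrt\rho}. \tag{1.2}$$

It exists because the left side tends to $0$ with $c$. Since $1-x\le e^{-x}$, the value $1/\sqrt8$ is allowed whenever $\frac12(\rho-1)\rho^{-1/8}\ge1+\log\rho+\sqrt\rho$. This holds at $\rho=40$. After division by $\sqrt\rho$, the left side increases and the right side decreases from there on. Hence we may take $\rho_0=40$.

**Theorem 1.2** ([11], Theorem 1.2). *In the fully random model, let each of the $L$ subspaces have dimension $d$ and carry $\rho d+1$ points. If*

$$d<\frac{c^2(\rho)\log\rho}{12\log N}\,n, \tag{1.3}$$

*then the subspace detection property holds with probability at least $1-2/N-Ne^{-\sqrt\rho\,d}$.*

## 2. Main results

### 2.1. Segmentation without outliers

#### 2.1.1. Deterministic model

For $x_i\in\mathcal X_\ell$, let $T_i$ index the other points of $\mathcal X_\ell$. Let $r_i$ be the inradius, within $S_\ell$, of $\mathcal P_i=\operatorname{conv}\{\pm x_j:j\in T_i\}$. We assume that $r_i>0$, that is, that these points span $S_\ell$. This is forced by the deterministic hypotheses below and holds almost surely in the random models.

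**Definition 2.1.** The *dual point* $\nu_i$ is the solution of least Euclidean norm to

$$\max_{\nu\in S_\ell}\ \langle x_i,\nu\rangle\qquad\text{subject to}\qquad|\langle x_j,\nu\rangle|\le1\quad(j\in T_i).$$

The *dual direction* is $v_i=\nu_i/\|\nu_i\|$. The *incoherence* of a cluster is

$$\mu(\mathcal X_\ell)=\max\{|\langle x_j,v_i\rangle|:\ x_i\in\mathcal X_\ell,\ x_j\in\mathcal X\setminus\mathcal X_\ell\}.$$

**Theorem 2.2** ([11], Theorem 2.5). *If $\mu(\mathcal X_\ell)<\min_{x_i\in\mathcal X_\ell}r_i$, then the subspace detection property holds at every point of $\mathcal X_\ell$.*

#### 2.1.2. Semi-random model

**Definition 2.3.** Let the columns of $U$ and $U'$ be orthonormal bases of $S$ and $S'$. The singular values $\sigma_1,\sigma_2,\dots$ of $U^TU'$ are the cosines of the principal angles, and the *affinity* is $\operatorname{aff}(S,S')=(\sum_q\sigma_q^2)^{1/2}$.

This is the main theorem.

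**Theorem 2.4** ([11], Theorem 2.8). *In the semi-random model, suppose that for all $k\ne\ell$,*

$$4\sqrt2\,\bigl(\log[N_\ell(N_k+1)]+\log L+t\bigr)\frac{\operatorname{aff}(S_k,S_\ell)}{\sqrt{d_k}}<c(\rho_\ell)\sqrt{\log\rho_\ell}. \tag{2.1}$$

*Then the subspace detection property holds with probability at least*

$$1-\sum_{\ell=1}^LN_\ell\,e^{-\sqrt{d_\ell}\sqrt{N_\ell-1}}-\frac1{L^2}\sum_{k\ne\ell}\frac{4e^{-2t}}{(N_k+1)N_\ell}.$$

### 2.2. Segmentation with outliers

Now let the outliers be uniform on the unit sphere of $\mathbb R^n$, independent of each other and of the clusters. Put $\gamma=(N-1)/n\ge1$ and

$$\lambda(\gamma)=\begin{cases}\sqrt{2/(\pi\gamma)},&1\le\gamma\le e,\\[2pt] \sqrt{2/(\pi e\log\gamma)},&\gamma\ge e.\end{cases}$$

Fix $0<t<1$. We *flag* $x_i$ if the optimal value of (1.1), taken to be infinite when the program is infeasible, exceeds

$$s=(1-t)\,\lambda(\gamma)\sqrt{n/e}.$$

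**Theorem 2.5** (cf. [11], Theorem 2.9). *With probability at least $1-N_0(1-t)^n$, every outlier is flagged. Moreover:*

*(a) In the deterministic model, no inlier is flagged if $\max_i1/r_i<s$.*

*(b) In the semi-random model, if*

$$\max_\ell\frac{\sqrt{2d_\ell}}{c(\rho_\ell)\sqrt{\log\rho_\ell}}<s,$$

*then no inlier is flagged with probability at least $1-\sum_{\ell=1}^L N_\ell e^{-\sqrt{d_\ell}\sqrt{N_\ell-1}}$.*

In [11] the first probability is $1-N_0e^{-C_1t^2n/\log N}$. Since $(1-t)^n\le e^{-tn}$, our bound implies theirs with $C_1=\log2$. The threshold $s$ is the one proved in [11]; we do not address the conjecture made there that the factor $\sqrt e$ can be dropped.

## 3. Discussion and comparison with other work

### 3.1. Segmentation without outliers

We keep the outline of [11]: the dual point serves as a certificate, its direction is uniform by symmetry, and its length and direction are estimated separately. Short forms of the certificate argument appear in You and Vidal [14] and in Robinson, Vidal and You [9], and we claim no novelty for Lemma 4.1. The savings are in the two estimates.

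* *Length.* The proof in [11] passes through the circumradius of a polar body to an inradius and quotes a lemma of Alonso-Gutiérrez [2]. That lemma is proved by counting facets and estimating the spherical density, separately for large and small $\rho$. Its failure probability is $e^{-d}$, so [11] also invokes a modification, referred to Gluskin [8] and not written out. Lemma 5.1 replaces this chain with one bound valid for every $\rho>1$. Its union bound over bases is borrowed: it is the facet count of [2], in the form used by Calafiore and Campi [5] for random convex programs.
* *Direction.* The proof in [11] combines Borell's concentration inequality with a bound on spherical caps. Lemma 5.2 computes a single moment generating function. Passing from a uniform to a Gaussian vector inside a convex function is a standard device.

Later analyses of SSC build on the original estimates [1, 12, 13]. Tsakiris and Vidal [12] also give a deterministic condition with no inradius. It concerns the Lasso version of SSC with the penalty in a restricted interval, rather than (1.1).

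### 3.2. Segmentation with outliers

The proof in [11] uses Urysohn's inequality, the Ball–Pajor volume bound [3], concentration of norms, John's theorem and a lower bound on the number of faces of a symmetric polytope. We use none of these.

Lemma 5.3 is a functional relative of the volume bounds for polytopes with few vertices due to Bárány and Füredi [4], Carl and Pajor [6] and Gluskin [8]. Its form, with a fixed factor for each added vector, is modeled on Šidák's lemma [10]. We have not seen its proof elsewhere.

## 4. Linear programming theory

Let $a_1,\dots,a_m$ span a $d$-dimensional space that contains $y$. We use two textbook facts. First, the programs

$$\min\Bigl\{\|z\|_1:\sum_jz_ja_j=y\Bigr\}\qquad\text{and}\qquad\max\bigl\{\langle y,\nu\rangle:\ |\langle a_j,\nu\rangle|\le1\text{ for all }j\bigr\} \tag{4.1}$$

attain the same value. Second, the minimum is attained by some $z$ with at most $d$ nonzero entries.

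If $z$ and $\nu$ are optimal, then $\sum_j|z_j|=\sum_jz_j\langle a_j,\nu\rangle$, and so

$$\langle a_j,\nu\rangle=\operatorname{sgn}z_j\qquad\text{whenever }z_j\ne0. \tag{4.2}$$

**Lemma 4.1.** *Let $x_i\in\mathcal X_\ell$ with $\ell\ge1$. The optimal value of (1.1) is at most $\|\nu_i\|$. If $|\langle x_j,\nu_i\rangle|<1$ for every $x_j$ outside $\mathcal X_\ell$, then the subspace detection property holds at $x_i$.*

*Proof.* By (4.1), the points indexed by $T_i$ already represent $x_i$ at cost $\langle x_i,\nu_i\rangle\le\|\nu_i\|$. Hence every solution $z$ of (1.1) obeys

$$\sum_{j\ne i}|z_j|\le\langle x_i,\nu_i\rangle\le\sum_{j\ne i}|z_j|\,|\langle x_j,\nu_i\rangle|.$$

The weights on the right are at most $1$ on $T_i$ and less than $1$ elsewhere. So $z$ vanishes outside $T_i$. ∎

## 5. Proofs

### 5.1. Proof of Theorem 2.2

The symmetric body $\mathcal P_i$ contains $r_iv_i$, and $\langle\cdot,\nu_i\rangle\le1$ on $\mathcal P_i$. Therefore

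$$\|\nu_i\|\le1/r_i. \tag{5.1}$$

For $x_j$ outside $\mathcal X_\ell$ this gives $|\langle x_j,\nu_i\rangle|\le\mu(\mathcal X_\ell)/r_i<1$, and Lemma 4.1 applies. ∎

### 5.2. Proof of Theorem 2.4

We bound the length of a dual point, then the inner products with its direction, and then combine the two.

#### 5.2.1. Step 1: the length

**Lemma 5.1.** *Let $y,a_1,\dots,a_m$ be independent and uniform on the unit sphere of $\mathbb R^d$, with $m>d$. The maximizer $\nu$ in (4.1) is almost surely unique, its direction is uniform, and for $0<\tau^2\le d$,*

$$\mathbb P\{\|\nu\|^2>2d/\tau^2\}\le\binom md\bigl(1-e^{-\tau^2}\bigr)^{(m-d)/2}.$$

*Proof.* Almost surely, any $d$ of the $m+1$ vectors are linearly independent. Each set $B$ of $d$ indices then gives a unique expansion $y=\sum_{j\in B}z_ja_j$, and no coefficient is zero. Define $\nu_B$ by $\langle a_j,\nu_B\rangle=\operatorname{sgn}z_j$ for $j\in B$. One of these expansions is optimal, so by (4.2) every maximizer equals the corresponding $\nu_B$. This proves uniqueness. Rotating the data therefore rotates $\nu$, so its direction is uniform.

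Next, fix a vector $w$ with $\|w\|^2>2d/\tau^2\ge1+d/\tau^2$. Write a uniform unit vector as $a=G/\|G\|$ with $G$ standard Gaussian. Let $g$ be the coordinate of $G$ along $w$. Then $W=\|G\|^2-g^2$ is independent of $g$ and has mean $d-1$. The event $|\langle a,w\rangle|\le1$ reads $g^2(\|w\|^2-1)\le W$. Hence

$$\mathbb P\{|\langle a,w\rangle|\le1\}\le\mathbb P\{g^2\le\tau^2W/d\}\le\mathbb P\{g^2\le\tau^2\}\le\bigl(1-e^{-\tau^2}\bigr)^{1/2}. \tag{5.2}$$

The second inequality is Jensen's: $g^2$ has a decreasing density, so its distribution function is concave. The third holds because the square $[-\tau,\tau]^2$ lies in the centered disc of radius $\sqrt2\,\tau$, whose Gaussian measure is $1-e^{-\tau^2}$.

If $\|\nu\|^2>2d/\tau^2$, then some $\nu_B$ is that long and satisfies the $m-d$ constraints $|\langle a_j,\nu_B\rangle|\le1$ with $j\notin B$. These $a_j$ are independent of each other and of $\nu_B$. Apply (5.2) to each of them and sum over $B$. ∎

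Put

$$R_\ell=\frac{\sqrt{2d_\ell}}{c(\rho_\ell)\sqrt{\log\rho_\ell}}.$$

Apply the lemma in $S_\ell$ with $m=\rho_\ell d_\ell$ and $\tau^2=c^2(\rho_\ell)\log\rho_\ell\le d_\ell$. The bound $\binom md\le(em/d)^d$ and (1.2) give, for $x_i\in\mathcal X_\ell$,

$$\mathbb P\{\|\nu_i\|>R_\ell\}\le e^{-\sqrt{\rho_\ell}\,d_\ell}=e^{-\sqrt{d_\ell}\sqrt{N_\ell-1}}. \tag{5.3}$$

#### 5.2.2. Step 2: the direction

**Lemma 5.2.** *Let $x$ and $v$ be independent and uniform on the unit spheres of two subspaces with dimensions $d,d'$ and affinity $\alpha>0$. Then for $\varepsilon>0$,*

$$\mathbb P\{|\langle x,v\rangle|\ge\varepsilon\}\le4\exp\Bigl(-\frac{\varepsilon\sqrt{dd'}}{2\alpha}\Bigr).$$

*Proof.* Let $G=\|G\|x$ and $H=\|H\|v$ be independent standard Gaussian vectors in the two subspaces. The factor $\|G\|^2\|H\|^2$ has mean $dd'$ and is independent of $(x,v)$. The function $r\mapsto\cosh\sqrt r$ is convex on $[0,\infty)$, since its power series has positive coefficients. Jensen's inequality gives

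$$\mathbb E\cosh\frac{\sqrt{dd'}\langle x,v\rangle}{2\alpha}\le\mathbb E\cosh\frac{\langle G,H\rangle}{2\alpha}=\prod_q\Bigl(1-\frac{\sigma_q^2}{4\alpha^2}\Bigr)^{-1/2}\le\Bigl(1-\frac14\Bigr)^{-1/2}<2.$$

For the equality, the singular value decomposition writes $\langle G,H\rangle=\sum_q\sigma_qg_qh_q$ with independent standard normal $g_q,h_q$, and $\mathbb Ee^{\theta g_qh_q}=\mathbb Ee^{\theta^2h_q^2/2}=(1-\theta^2)^{-1/2}$ for $|\theta|<1$. Markov's inequality and $\cosh r\ge e^{|r|}/2$ finish the proof. ∎

#### 5.2.3. Step 3: conclusion

Let $x_i\in\mathcal X_\ell$ and $x_j\in\mathcal X_k$ with $k\ne\ell$. The direction $v_i$ is uniform in $S_\ell$ and independent of $x_j$. If the affinity is zero, then $\langle x_j,v_i\rangle=0$. Otherwise (2.1) says exactly that

$$\frac{\sqrt{d_kd_\ell}}{2R_\ell\operatorname{aff}(S_k,S_\ell)}>2\bigl(\log[N_\ell(N_k+1)]+\log L+t\bigr),$$

and Lemma 5.2 gives

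$$\mathbb P\{|\langle x_j,v_i\rangle|\ge1/R_\ell\}\le\frac{4e^{-2t}}{L^2N_\ell^2(N_k+1)^2}.$$

Sum this over the $N_\ell N_k$ pairs $(i,j)$ for each $k\ne\ell$, and sum (5.3) over all points. The total is at most the failure probability in the theorem. Outside these events, $|\langle x_j,\nu_i\rangle|=\|\nu_i\|\,|\langle x_j,v_i\rangle|<1$ for all points in different clusters, and Lemma 4.1 applies. ∎

### 5.3. Proof of Theorem 1.2

The bound (5.3) holds conditionally on the subspaces. All $R_\ell$ have a common value $R$, and (1.3) says that $n/(2R^2)>3\log N$.

A point $x_j$ outside the cluster of $x_i$ is uniform on the sphere of $\mathbb R^n$ and independent of $v_i$. The Jensen step of Lemma 5.2, applied to $x_j$ alone, gives

$$\mathbb E\cosh\bigl(\theta\sqrt n\,\langle x_j,v_i\rangle\bigr)\le\mathbb E\cosh(\theta g)=e^{\theta^2/2}.$$

Markov's inequality with $\theta=\sqrt n/R$ yields

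$$\mathbb P\{|\langle x_j,v_i\rangle|\ge1/R\}\le2e^{-n/(2R^2)}\le2/N^3.$$

Sum over at most $N^2$ pairs and conclude as in Step 3. ∎

### 5.4. Proof of Theorem 2.5

By Lemma 4.1, an inlier with $\|\nu_i\|\le s$ is not flagged. Parts (a) and (b) thus follow from (5.1) and (5.3).

It remains to show that a given outlier escapes with probability at most $(1-t)^n$. Condition on the other $m=N-1=\gamma n$ points and call them $a_1,\dots,a_m$. For $u>0$ and $0\le j\le m$, define

$$F_j(y)=\min_{z\in\mathbb R^j}\ \frac12\Bigl\|y-\sum_{q\le j}z_qa_q\Bigr\|^2+u\|z\|_1,$$

and put

$$\kappa(u)=1+2\phi(u)\int_0^\infty e^{-uh}\bigl(1-e^{-h^2/2}\bigr)\,dh=\mathbb P\{|g|\le u\}+\frac{2\phi(u)}u. \tag{5.4}$$

#### 5.4.1. Step 1: an integral bound

**Lemma 5.3.** *For any unit vectors $a_1,\dots,a_m\in\mathbb R^n$,*

$$\int_{\mathbb R^n}e^{-F_m}\le(2\pi)^{n/2}\kappa(u)^m.$$

*Proof.* We have $\int e^{-F_0}=(2\pi)^{n/2}$. By Fubini's theorem, it suffices to show that on each line parallel to $a_j$, replacing $F_{j-1}$ by $F_j$ multiplies the integral by at most $\kappa(u)$. Write $f(x)=F_{j-1}(y+xa_j)$ and $\tilde f(x)=F_j(y+xa_j)$, so that

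$$\tilde f(x)=\min_{\zeta\in\mathbb R}\ \{f(x-\zeta)+u|\zeta|\}.$$

The function $f$ is nonnegative. It is convex, being a partial minimum of a jointly convex function. If we keep at $b+h$ the coefficients that are optimal at $b$, we get $f(b+h)\le f(b)+ph+h^2/2$ for some $p$ independent of $h$. Convexity then forces $f$ to be differentiable with $f'(b)=p$. Thus $f'$ is continuous and nondecreasing, and

$$f(b)+f'(b)h\le f(b+h)\le f(b)+f'(b)h+h^2/2\qquad(b,h\in\mathbb R). \tag{5.5}$$

Wherever $|f'|\le u$, the lower bound in (5.5) shows that $\tilde f=f$.

Suppose that the set $\{f'>u\}$ is nonempty. It is not the whole line, because $f\ge0$. So it equals $(b,\infty)$ for some $b$ with $f'(b)=u$. The lower bound in (5.5) gives $\tilde f(b+h)\ge f(b)+uh$. Together with the upper bound, this yields

$$\int_b^\infty\bigl(e^{-\tilde f}-e^{-f}\bigr)\le e^{-f(b)}\int_0^\infty e^{-uh}\bigl(1-e^{-h^2/2}\bigr)\,dh.$$

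The upper bound also gives

$$\int_{\mathbb R}e^{-f}\ge e^{-f(b)}\int_{\mathbb R}e^{-uh-h^2/2}\,dh=\frac{e^{-f(b)}}{\phi(u)}.$$

Hence the gain on $\{f'>u\}$ is at most $\frac12(\kappa(u)-1)\int e^{-f}$. The same holds on $\{f'<-u\}$ by reflection. Adding the two gives $\int e^{-\tilde f}\le\kappa(u)\int e^{-f}$. ∎

#### 5.4.2. Step 2: from the integral to a probability

Let $E$ be the cone of vectors $y$ that can be written as $\sum_qz_qa_q$ with $\|z\|_1\le s\|y\|$. The probability $P$ that the outlier escapes is the fraction of the unit sphere that lies in $E$. For $y\in E$,

$$F_m(y)\le us\|y\|\le\frac n2+\frac{u^2s^2\|y\|^2}{2n}.$$

The right side is radial, so integration over $E$ gives

$$\int e^{-F_m}\ge P\,e^{-n/2}\Bigl(\frac{2\pi n}{u^2s^2}\Bigr)^{n/2}.$$

By Lemma 5.3 and the definition of $s$,

$$P\le\bigl(us\sqrt{e/n}\;\kappa(u)^\gamma\bigr)^n=(1-t)^n\bigl(\lambda(\gamma)\,u\,\kappa(u)^\gamma\bigr)^n.$$

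We finish by choosing $u$ so that $\lambda(\gamma)\,u\,\kappa(u)^\gamma\le1$.

* If $1\le\gamma\le e$, take $u=1$. By (5.4), $\kappa(1)<0.69+0.49<1.2$. The function $\sqrt{2/(\pi\gamma)}\,1.2^\gamma$ is log-convex and is less than $0.96$ at both endpoints, hence on the whole interval.
* If $\gamma\ge e$, take $u=\sqrt{2\log\gamma}\ge\sqrt2$. Using $1-e^{-h^2/2}\le h^2/2$ in (5.4) gives $\kappa(u)\le1+2\phi(u)/u^3\le1+1/(2\sqrt\pi\,\gamma)$. Therefore
$$\lambda(\gamma)\,u\,\kappa(u)^\gamma\le\frac2{\sqrt{\pi e}}\,e^{1/(2\sqrt\pi)}<0.91.$$

A union bound over the $N_0$ outliers completes the proof. ∎

### 5.5. Two variants

Two extensions are remarked on in [11]. Each follows from Lemma 5.1 with another choice of $\tau$.

*Large densities.* If $\rho>\bar\rho=e^{d/2}$, take $\tau^2=c^2(\bar\rho)\log\bar\rho$. The function

$$r\mapsto1+\log r+\sqrt r+\tfrac12(r-1)\log\bigl(1-e^{-\tau^2}\bigr)$$

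is concave, positive at $1$, and nonpositive at $\bar\rho$ by (1.2). It is therefore nonpositive at $\rho$. So (5.3) holds with $\bar\rho$ in the definition of $R_\ell$. The theorems follow with $\bar\rho$ in place of $\rho$ in their conditions, and with unchanged probabilities.

*Trading the condition against the probability.* For $0<\beta\le1$ and $0<c^2\le1/8$, take $\tau^2=2\beta c^2\log\rho$ and put $\Lambda_\beta=-\log(1-\rho^{-2\beta c^2})$. Lemma 5.1 gives the failure probability $e^{-\rho^{1-\beta}d}$ as soon as

$$\tfrac12(\rho-1)\Lambda_\beta\ge1+\log\rho+\rho^{1-\beta}.$$

The first four terms of the logarithmic series give $\Lambda_\beta\ge\frac{25}{12}\rho^{-\beta}$. Since also $\Lambda_\beta\ge\Lambda_1$, we get $\Lambda_\beta\ge2\rho^{-\beta}+\Lambda_1/25$. It thus suffices that $(\rho-1)\Lambda_1\ge50(2+\log\rho)$.

This last condition does not involve $\beta$. It holds for each $\rho>1$ when $c$ is small, and for $c=1/\sqrt8$ when $\rho$ is large. If it is used in place of (1.2) to define $c(\rho)$, the theorems hold with $2\beta\log\rho$ in place of $\log\rho$ and $e^{-\rho^{1-\beta}d}$ in place of $e^{-\sqrt\rho\,d}$.
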